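\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\whp}{{\bf whp}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\cin}{\chi_{\rm in}}
\newcommand{\cout}{\chi_{\rm out}}
\newcommand{\tin}{\tau_{\rm in}}
\newcommand{\tout}{\tau_{\rm out}}
\newcommand{\din}{\delta_{\rm in}}
\newcommand{\dout}{\delta_{\rm out}}

\title{Universality of distances in preferential attachment models}
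\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine typical distances in a general class of growing networks with affine attachment rules. At each step one of finitely many motifs is glued to the graph. Edges may be directed, they may join existing vertices, and vertices may have types. The class contains the web graphs of Cooper and Frieze and the directed scale-free graphs of Bollob\'as, Borgs, Chayes and Riordan.

Under an irreducibility condition, we decide when there is a giant strongly connected component. When there is one, the typical distance is of order $\log n$, $\log n/\log\log n$ or $\log\log n$, according as $(\tin-2)(\tout-2)$ is larger than, equal to or smaller than $1$. Here $\tin$ and $\tout$ are the exponents of the in- and out-degrees. We identify the leading constant in all three regimes.

For undirected graphs, this proves throughout the class the prediction that the degree exponent $\tau$ decides the order of typical distances. The constants are not universal. For example, at $\tau=3$, any positive rate of preferential edges between existing vertices gives half the distance of the Barab\'asi--Albert graph.
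\end{abstract}

\section{Introduction}
\label{sec-intro}

Preferential attachment \cite{BA} is the best known explanation for the power-law degrees of real networks. These networks also have very short distances, and physicists have predicted that the degree exponent $\tau$ alone decides how short \cite{CH}. The predicted order is $\log n$ for $\tau>3$, $\log n/\log\log n$ for $\tau=3$, and $\log\log n$ for $\tau\in(2,3)$. Dommers, van der Hofstad and Hooghiemstra \cite{DHH} proved bounds of this kind for preferential attachment graphs. They pointed out that the diameter is too sensitive to details to be universal, and stated the prediction as a conjecture on \emph{typical} distances.

When every new vertex brings $m\ge2$ undirected edges and nothing else happens, the first-order behaviour is now known \cite{BR,CGH,DMM12,DGLZ,HZ}. The standard models of the Web are richer. Edges also appear between existing vertices, several attachment rules act together, and edges have directions \cite{BBCR,CF}. As far as we know, typical distances in these models have not been determined. We treat them together with all other affine rules built from finitely many motifs that satisfy an irreducibility condition.

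We first define the models, then state the results, and then discuss universality and earlier work.

A \emph{motif} is a finite directed multigraph without loops. Its vertices are called \emph{sites}, and each site is declared to be either \emph{new} or a \emph{port}. Fix a finite family of disjoint motifs $H$, with probabilities $p_H>0$ adding up to one. Let $S$ be the set of all their sites, and write $p(s)=p_H$ for $s\in H$. For every port $s$, fix weights $w(s,t)\ge0$, $t\in S$, such that
\[
\bar w(s)=\sum_{t\in S}p(t)w(s,t)>0 .
\]
We start from a finite directed graph $G(0)$. At step $k\ge1$ we draw a motif $H_k$, independently of the past, and add a copy of it to $G(k-1)$. Each new site becomes a new vertex. The ports are identified, conditionally independently, with vertices of $G(k-1)$. The port $s$ chooses $v$ with probability proportional to
\begin{equation}
\label{rule}
w_0(s,v)+\sum_{t\in S}w(s,t)N_t(v).
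\end{equation}
Here $N_t(v)$ is the number of sites of type $t$ that belong to $v$ in $G(k-1)$, including the new site that created $v$. The initial weights $w_0(s,v)\ge0$ vanish outside $G(0)$, and $\sum_vw_0(s,v)>0$. An undirected edge is regarded as a pair of opposite edges. The following three examples are the main ones.

\begin{itemize}
\item[(a)] There is one motif, an undirected star with a new centre and $m$ ports. The centre has weight $m+\delta>0$ and each port has weight $1$. Vertices are then chosen proportionally to their degree plus $\delta$. This is model (c) of \cite{DHH}.

\item[(b)] The motifs are undirected stars whose leaves are ports and whose centre is either new or a port. Some ports choose by degree, so that $w(s,t)$ is the degree of $t$ in its motif. The others choose uniformly, so that $w(s,t)$ is $1$ for new sites $t$ and $0$ for ports $t$. This is the model of Cooper and Frieze \cite{CF}, with a bounded number of edges per step.

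\item[(c)] Each motif is one directed edge. With probabilities $p_A,p_B,p_C$ it leads from a new site to a port, from a port to a port, or from a port to a new site. Heads are chosen proportionally to in-degree plus $\din$, and tails proportionally to out-degree plus $\dout$. This is the model of Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}.
\end{itemize}

\begin{rem}
The rule \eqref{rule} also allows finitely many communities or fitness values, reciprocated edges, and the arrival of cliques or hyperedges. The type of a vertex is the type of its new site, and a port type can be restricted to one vertex type.
\end{rem}

\subsection{Typical distances in affine growth models}
\label{sec-results}

Choosing a vertex by \eqref{rule} amounts to choosing an earlier \emph{site}, with the fixed weights $w(s,\cdot)$, and taking the vertex that contains it. We record this choice by a \emph{link} from the port to the site. At late steps, the link of $s$ ends at a site of type $t$ with probability close to
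\[
P(s,t)=p(t)w(s,t)/\bar w(s).
\]
Put $P(s,t)=0$ when $s$ is new. A path in $G(n)$ pays for the edges of motifs and travels along links for free. Our constants are read off from a finite graph that describes how it can do so.

For each pair with $P(s,t)>0$ there are two \emph{moves}. The \emph{up move} has tail $s$, head $t$ and rate $P(s,t)$. The \emph{down move} has tail $t$, head $s$ and rate $p(s)P(s,t)/p(t)$. Thus up moves lead to older sites. We write $a(\sigma)$ for the rate of a move $\sigma$.

Let $d(s,t)$ be the directed distance inside a motif, with $d(s,t)=\infty$ for sites of different motifs. There is a \emph{transition} $\sigma\to\sigma'$ of length
\[
d(\sigma,\sigma')=d(\head\sigma,\tail\sigma')
\]
whenever this is finite, with one exception. Since a port has only one link, there is no transition of length zero from a down move to an up move. A \emph{walk} is a sequence of moves joined by transitions, and its length is the sum of their lengths. Let $D(\sigma,\sigma')$ be the least length of a walk from $\sigma$ to $\sigma'$, with $D(\sigma,\sigma)=0$. A move is \emph{useful} if it lies on a walk $\sigma_1,\dots,\sigma_g$ with $d(s,\tail\sigma_1)<\infty$ and $d(\head\sigma_g,t)<\infty$ for some new sites $s,t$.

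We write $\rho$ for the spectral radius, and assume the following throughout.
\begin{itemize}
\item[(A)] $\rho(P)<1$. Equivalently, a new site can be reached under $P$ from every port.
\item[(B)] The useful moves that lie on closed walks form one strongly connected class $\cC$, which contains both up and down moves.
\end{itemize}
Condition (B) rules out, for instance, trees and unions of populations that do not interact. We verify both conditions for the examples in Section \ref{sec-cor}.

A \emph{block} is a strongly connected component of the graph of transitions of length zero. Its moves all have the same direction. For a move $\sigma$, let $\chi(\sigma)$ be the spectral radius of the matrix
\begin{equation}
\label{blockmatrix}
A(\sigma',\sigma'')=a(\sigma'')\,\mathbf 1\{\sigma'\to\sigma''\text{ has length }0\}
\end{equation}
on its block. A block with $\chi=0$ is a single move. A block with $\chi>0$ consists of all up moves, or all down moves, inside one strongly connected component of $P$. In that case $\chi<1$ is the spectral radius of $P$ on the component, and the block lies in $\cC$ if it contains a useful move. Define
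\[
\cin=\max_{\sigma\in\cC\text{ up}}\chi(\sigma),\qquad
\cout=\max_{\sigma\in\cC\text{ down}}\chi(\sigma),\qquad
\tin=1+\frac1{\cin},\qquad \tout=1+\frac1{\cout}.
\]
Then $(\tin-2)(\tout-2)-1$ has the sign of $1-\cin-\cout$.

\begin{rem}
These are the usual degree exponents. In the local limit of Section \ref{sec-links}, a vertex created by the site $t$ at step $j=ne^{-u}$ contains on average $p(s)e^{uP}(s,t)/p(t)$ sites of type $s$. The components of $P$ that contribute to $\cin$ are those reachable from a site with an incoming edge. So the fastest growth of a mean in-degree is $(n/j)^{\cin}$, up to logarithmic factors, and likewise for out-degrees. In examples (a)--(c) we recover the power-law exponents given in \cite{DHH,CF,BBCR}.
\end{rem}

Each of the three regimes has its own constant. For $\theta\in(0,1)$, let $b_\theta(\sigma)=a(\sigma)/(1-\theta)$ for up moves and $b_\theta(\sigma)=a(\sigma)/\theta$ for down moves. For $z>0$ and $\sigma,\sigma'\in\cC$, put
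\begin{equation}
\label{nu}
M_{\theta,z}(\sigma,\sigma')=\mathbf 1\{\sigma\to\sigma'\}\,z^{d(\sigma,\sigma')}b_\theta(\sigma'),
\qquad
\frac1\nu=\sup\big\{z:\rho(M_{\theta,z})<1\text{ for some }\theta\big\},
\end{equation}
where $\sup\varnothing=0$. As $z\downarrow0$, $\rho(M_{\theta,z})$ decreases to $\max\{\cin/(1-\theta),\cout/\theta\}$. Hence $\nu<\infty$ exactly when $\cin+\cout<1$.

When $\cin+\cout=1$, call a move of $\cC$ \emph{critical} if it is up with $\chi=\cin$ or down with $\chi=\cout$. An \emph{entry} is a transition to a critical move, other than a transition of length zero inside a block. Let
\begin{equation}
\label{kappa}
\kappa=\max\frac{\text{number of entries}}{\text{length}},
\end{equation}
where the maximum is over the closed walks in $\cC$ of positive length.

When $\cin+\cout>1$, let
\begin{equation}
\label{Lambda}
\Lambda_+=\max\frac{\sum_{i=1}^q\log\frac{\chi(\beta_i)}{1-\chi(\alpha_i)}}
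{\sum_{i=1}^q\big[D(\alpha_i,\beta_i)+D(\beta_i,\alpha_{i+1})\big]},
\end{equation}
where the maximum is over $q\ge1$, up moves $\alpha_i\in\cC$ and down moves $\beta_i\in\cC$, with $\alpha_{q+1}=\alpha_1$. Define $\Lambda_-$ in the same way, with $\chi(\alpha_i)/(1-\chi(\beta_i))$ inside the logarithm.

A cyclic sequence with a repeated move splits into two shorter ones, and closed walks of length zero have no entries. So these maxima are attained among finitely many cycles. They are positive and finite.

Let $o_1,o_2$ be independent uniform vertices of $G(n)$, and let $\dist(o_1,o_2)$ be the length of a shortest directed path from $o_1$ to $o_2$. We write \whp\ for ``with probability tending to one''. The constants $\zeta_+,\zeta_-,\zeta$ below are survival probabilities, defined in Section \ref{sec-links}.

\begin{theorem}[The giant component]
\label{thm-giant}
Assume {\rm (A)} and {\rm (B)}. Then $\prob(\dist(o_1,o_2)<\infty)\to\zeta_+\zeta_-$. The proportions of vertices in the largest and second largest strongly connected components converge in probability to $\zeta$ and $0$. The numbers $\zeta_+,\zeta_-,\zeta$ are all positive if $\nu>1$, and all zero if $\nu\le1$.
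\end{theorem}

\begin{theorem}[Typical distances]
\label{thm-dist}
Assume {\rm (A)}, {\rm (B)} and $\nu>1$. Conditionally on $\dist(o_1,o_2)<\infty$, the following limits hold in probability.
\begin{itemize}
\item[\rm(i)] If $(\tin-2)(\tout-2)>1$, then $\displaystyle\frac{\dist(o_1,o_2)}{\log n}\to\frac1{\log\nu}$.
\item[\rm(ii)] If $(\tin-2)(\tout-2)=1$, then $\displaystyle\frac{\dist(o_1,o_2)}{\log n/\log\log n}\to\frac1\kappa$.
\item[\rm(iii)] If $(\tin-2)(\tout-2)<1$, then $\displaystyle\frac{\dist(o_1,o_2)}{\log\log n}\to\frac1{\Lambda_+}+\frac1{\Lambda_-}$.
\end{itemize}
\end{theorem}

The condition $\nu>1$ is automatic in (ii) and (iii). For undirected models, all three conditions follow from simple assumptions. Call a port $s$ \emph{preferential} if $w(s,t)>0$ for all $t$, and \emph{uniform} if $w(s,t)=0$ for all ports $t$.

\begin{corollary}[Universality for undirected models]
\label{cor-undirected}
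Suppose that every motif is undirected and connected, has at least two sites, and has a port. Suppose that some motif has a new site, that some motif has at least two ports, and that $w(s,t)>0$ whenever $t$ is new. Then {\rm (A)} and {\rm (B)} hold, $\nu>1$, and $\tin=\tout=\tau=1+1/\rho(P)$. Hence the typical distance is asymptotic to a positive constant times $\log n$, $\log n/\log\log n$ or $\log\log n$, according as $\tau>3$, $\tau=3$ or $\tau<3$.

Suppose moreover that $\tau\le3$ and that every port is preferential or uniform. Then there is an integer $\ell\ge1$ such that the typical distance is asymptotic to
\[
\frac{\min\{\ell,2\}}2\,\frac{\log n}{\log\log n}\quad\text{if }\tau=3,
\qquad\qquad
\frac{2\ell\,\log\log n}{|\log(\tau-2)|}\quad\text{if }\tau<3 .
\]
We have $\ell=1$ exactly when an edge of a motif joins two preferential ports. If all ports are preferential, then $\ell$ is the least distance between two distinct ports of a motif.
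\end{corollary}

This covers example (a) with $m\ge2$, where $\ell=2$. It covers example (b) whenever new vertices arrive and some motif has at least two ports. For example (c), put
\[
w_{\rm in}=1+\din(p_A+p_C),\qquad w_{\rm out}=1+\dout(p_A+p_C).
\]

\begin{corollary}[Directed scale-free graphs]
\label{cor-directed}
In example {\rm (c)}, let $p_A,p_B,\din>0$ and $p_C,\dout\ge0$. Then {\rm (A)} and {\rm (B)} hold and $\nu>1$, so there is always a giant strongly connected component. Theorem \ref{thm-dist} holds with
\[
\cin=\frac{p_A+p_B}{w_{\rm in}},\quad \cout=\frac{p_B+p_C}{w_{\rm out}},\quad
\kappa=2,\quad \Lambda_+=\log\frac{\cout}{1-\cin},\quad \Lambda_-=\log\frac{\cin}{1-\cout},
\]
and, in case {\rm (i)},
\begin{equation}
\label{Nmatrix}
\nu=\min_{\cout<\theta<1-\cin}\rho(N_\theta),\qquad
N_\theta=\begin{pmatrix}
\dfrac{p_A\din}{x}+\dfrac{p_B\psi}{xy}&\dfrac{p_C\psi}{xy}\\[3mm]
\dfrac{p_B\dout}{y}&\dfrac{p_C\dout}{y}
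\end{pmatrix}.
\end{equation}
Here $x=w_{\rm in}(1-\theta-\cin)$, $y=w_{\rm out}(\theta-\cout)$ and $\psi=p_A\din(1+\dout)+p_C\dout(1+\din)$.
\end{corollary}

\subsection{Discussion of universality and of earlier work}
\label{sec-disc}

Corollary \ref{cor-undirected} confirms the conjecture of \cite{DHH} for the order of typical distances, and it describes how the constants vary. In the configuration model with $\tau\in(2,3)$, the typical distance is asymptotic to $2\log\log n/|\log(\tau-2)|$ \cite{HHZ}. In rank-one graphs with a pure power law at $\tau=3$, it is asymptotic to $\log n/\log\log n$ \cite{DMM17}. Growth rules with $\ell=1$ match the first value but not the second, and rules with $\ell\ge2$ match the second but not the first.

For directed graphs, the point $\tau=3$ is replaced by the curve $(\tin-2)(\tout-2)=1$. The criterion does not ask whether the large in-degrees and the large out-degrees belong to the same vertices. It also allows one of the two tails to be rather light. With $\tin=2.1$, distances are of order $\log\log n$ for every $\tout<12$.

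The closest earlier results concern example (a) and its variants. Bollob\'as and Riordan \cite{BR} treated $\delta=0$. For $\delta<0$, the upper bound comes from the argument of \cite{DHH}, and the matching lower bound is due to Dereich, M\"onch and M\"orters \cite{DMM12}. For $\delta>0$, van der Hofstad and Zhu \cite{HZ} found the constant $1/\log\nu$. They work with versions in which degrees are updated after each edge, and they use the P\'olya urn representation of \cite{BBCS}. Our formula \eqref{nu} gives the same $\nu$, see Remark \ref{rem-check}. The corresponding diameters are found in \cite{CGH,DGLZ}. For models with edges between existing vertices, Chung and Lu \cite{CL} obtained distance bounds when there are at least $(\log n)^{1+\vep}$ edges per vertex, and Alves, Ribeiro and Sanchis \cite{ARS} gave bounds on the diameter.

Several ideas in our proofs come from earlier work. Selecting a vertex through a uniformly chosen earlier edge is a familiar device \cite{KR,BB}. Killed branching random walks appear as local limits in \cite{DM,BBCS}, and the change of measure in Lemma \ref{lem-log} is standard for such walks, see \cite{BLSW} and the truncation argument in \cite{HZ}. The path counting in Section \ref{sec-lower} refines that of \cite{DHH}, and its truncation follows the idea of \cite{DMM12}. The ascents and descents in Section \ref{sec-upper} generalize the connectors of \cite{DHH}. For local criteria for directed giants, see \cite{HP}.

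We use no urn representation. The links are independent, so $G(n)$ is a contraction of a graph grown by uniform attachment. Its distances are passage times in that graph, with links of length zero. The three regimes then come from the cycles of length zero in a finite graph.

We do not treat the diameter, infinite families of motifs, nonlinear rules, or rules in which the ports of one motif make dependent choices.

Section \ref{sec-links} introduces the links and the local limit. Sections \ref{sec-lower} and \ref{sec-upper} prove the lower and upper bounds on distances. Section \ref{sec-final} completes the proofs of the theorems and corollaries. Some routine estimates are proved in the appendix.

\section{Links and the local limit}
\label{sec-links}

The \emph{site graph} consists of $G(0)$, the copies added in steps $1,\dots,n$, and the links. Given $(H_k)$, the links are independent. The port $s$ of copy $k$ is linked to the site $t$ of copy $j<k$ with probability
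\[
\frac{w(s,t)}{Z_s(k-1)},\qquad\text{where}\quad
Z_s(k)=\sum_vw_0(s,v)+\sum_{j\le k}\sum_{t\in H_j}w(s,t),
\]
and to $v\in G(0)$ with probability $w_0(s,v)/Z_s(k-1)$. Contracting the links gives $G(n)$. We identify each vertex outside $G(0)$ with its new site. Distances in $G(n)$ equal those in the site graph when links have length zero in both directions.

Almost surely, for every motif $H$ and every port $s$,
\begin{equation}
\label{regular}
\#\{j\le k:H_j=H\}=p_Hk+O(k^{3/5}),\qquad Z_s(k)=\bar w(s)k+O(k^{3/5}).
\end{equation}
From now on we condition on a sequence $(H_k)$ that satisfies \eqref{regular}. Our limits do not depend on it, so the unconditional statements follow by bounded convergence. Positive constants $c,C$ may depend on this sequence and on any fixed parameters. The \emph{age} of copy $j$ is $\log(n/j)$.

The \emph{reversed model} is obtained by reversing all edges. Let $\bar\sigma$ be the move opposite to $\sigma$. Then $\sigma\to\sigma'$ is a transition exactly when $\bar\sigma'\to\bar\sigma$ is a transition of the reversed model, and the two have the same length. Also,
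\begin{equation}
\label{reverse}
b_{1-\theta}(\bar\sigma)=b_\theta(\sigma)\,\frac{p(\tail\sigma)}{p(\head\sigma)},
\end{equation}
and the last factor telescopes along walks. So the reversed model satisfies (A) and (B) and has the same $\nu$ and $\kappa$. Reversal exchanges $\cin$ with $\cout$, and $\Lambda_+$ with $\Lambda_-$. In cases (i), (ii) and (iii) of Theorem \ref{thm-dist} we put, respectively,
\[
r_n^\pm=\frac{\log n}{2\log\nu},\qquad
r_n^\pm=\frac{\log n}{2\kappa\log\log n},\qquad
r_n^\pm=\frac{\log\log n}{\Lambda_\pm}.
\]
The theorem says that the typical distance is asymptotic to $r_n^++r_n^-$.

\subsection{The limiting tree}

The nodes of the random tree $\T$ are copies of motifs, each with an age. To define the root, choose a new site $s_0$ with probability proportional to $p(s_0)$, take its motif, and give it a standard exponential age. Every other node carries a move $\sigma$ and is a copy of the motif of $\head\sigma$. A node of age $u$ has the following children, all chosen independently.
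\begin{itemize}
\item Each port $s$ of its motif gives one child, except for $s=\head\sigma$ when $\sigma$ is down. With probability $P(s,t)$, the child carries the up move from $s$ to $t$. Its age is $u$ plus an independent standard exponential variable.
\item Each down move $\sigma'$ with tail in its motif gives children that carry $\sigma'$. Their ages form a Poisson process of rate $a(\sigma')$ on $(0,u)$.
\end{itemize}
Let $\T_+$ consist of the root and of the nodes whose line from the root carries a walk $\sigma_1,\sigma_2,\dots$ of useful moves with $d(s_0,\tail\sigma_1)<\infty$. Define $\T_-\subseteq\T$ in the same way for the reversed model. We put
\[
\zeta_\pm=\prob(|\T_\pm|=\infty),\qquad \zeta=\prob(|\T_+|=|\T_-|=\infty).
\]

\subsection{Exploring the graph}

We keep a set of \emph{discovered} copies, which initially holds the copies of the starting vertices. Divide the age axis into cells of width $\Delta=n^{-1/10}$. A copy receives a \emph{label} when it is discovered, chosen uniformly from the cell that contains its age.

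To \emph{expand} a discovered copy, we first reveal the links of its ports. We then go through the ports of undiscovered copies one at a time, and ask whether each is linked to the copy being expanded, and if so to which site. An undiscovered copy that is met in either way is discovered at once. It is called a child, and it carries the move by which it was met. The expansion is stopped if it reaches $(\log n)^2$ children. A discovered copy that has not been expanded is \emph{fresh}.

Every question concerns one port. So, given the history, the unrevealed links are independent, and each has its original law conditioned to avoid some of the expanded copies. All ports of a fresh copy are unrevealed, except for the head of its move if that move is down. Fix $\eta=1/100$.

\begin{lemma}[One expansion]
\label{lem-couple}
Suppose that at most $n^{2/3}$ copies have been discovered, and that we expand a fresh copy with label $u\le\eta\log n$. Consider the moves and labels of its children with label at most $\eta\log n$. For large $n$ and given the history, their law is within total variation distance $n^{-4\eta}$ of the corresponding law for a node of $\T$ of the same kind and of age $u$.
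\end{lemma}

\begin{lemma}[Local convergence]
\label{lem-local}
Fix $r$ and $R$, and let $o_1,\dots,o_r$ be independent uniform vertices. There is a coupling with independent copies of $\T$ such that, \whp, expanding up to $R$ generations from $o_1,\dots,o_r$ produces the corresponding generations of these trees, and no other link touches an expanded copy.
\end{lemma}

Both lemmas are proved in Appendix \ref{app-couple}.

\section{Lower bounds on typical distances}
\label{sec-lower}

\begin{proposition}[Lower bound]
\label{prop-lower}
Suppose that $\nu>1$. For every $\vep>0$, \whp\ $\dist(o_1,o_2)\ge(1-\vep)(r_n^++r_n^-)$.
\end{proposition}

Fix $\vep\in(0,1/4)$. Copy $j$ is \emph{late} if $j\ge n^\vep$. The other copies and $G(0)$ are \emph{early}. We condition on $o_1$, and we may assume that it lies in a copy $j_0\ge n/\log n$.

A \emph{record} is a sequence $(\sigma_i,j_i)_{i=1}^g$, with $g\ge0$, in which $\sigma_1,\dots,\sigma_g$ is a walk of useful moves and all $j_i$ are late. Its $i$th term describes a link that realizes $\sigma_i$ from copy $j_{i-1}$ to copy $j_i$. We require these links to belong to distinct ports. The length of a record is that of its walk, and the record is \emph{present} if all its links are. Let $q_\sigma(j,j')$ be the probability that a link realizes $\sigma$ from copy $j$ to copy $j'$. By independence, a record is present with probability $\prod_iq_{\sigma_i}(j_{i-1},j_i)$. We do not require the $j_i$ to be distinct.

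Take a self-avoiding path from $o_1$ to $o_2$ in the site graph. Follow it until it ends, or until it is about to enter the early part. The links used form a present record, whose length is at most the length travelled. The moves are useful in the second case too, because the early part is entered by the link of a port, and by (A) up moves lead from that port to a new site. By \eqref{regular},
\begin{equation}
\label{exit}
\prob(\text{a given port of the late copy $j$ is linked to the early part})\le Cn^\vep/j .
\end{equation}

\begin{lemma}[Link estimates]
\label{lem-links}
There is $C_1$ such that, \whp, no chain of up links has more than $C_1\log n$ links. Moreover, for each $\theta\in(0,1)$ there is $c>0$ such that, for large $n$, all late $j$ and all $\sigma$,
\begin{equation}
\label{onestep}
\sum_{j'}q_\sigma(j,j')(j/j')^\theta\le(1+n^{-c})\,b_\theta(\sigma).
\end{equation}
\end{lemma}

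The proof is in Appendix \ref{app-links}. Call a walk \emph{tame} if each part of it of length zero has at most $2C_1\log n$ moves. Such a part consists of up moves followed by down moves. So \whp\ all present records are tame, and we only count tame records from now on. A tame walk of length $O(\log n)$ has $O((\log n)^2)$ moves. For such a walk, iterating \eqref{onestep} gives
\begin{equation}
\label{manystep}
\sum_{j_1,\dots,j_g\text{ late}}\ \Big(\frac{j_0}{j_g}\Big)^\theta\prod_{i=1}^gq_{\sigma_i}(j_{i-1},j_i)\le2\prod_{i=1}^gb_\theta(\sigma_i).
\end{equation}
This holds for any late starting copy $j_0$.

We cut a walk into \emph{segments} at all transitions, except those of length zero inside a block. In a part of length zero, each block gives at most one segment. So a walk of length at most $k$ has at most $C(k+1)$ segments.

\subsection{The lower bound in cases (i) and (ii)}

Let $R_\theta(k)$ be the sum of $\prod_ib_\theta(\sigma_i)$ over the tame walks of useful moves of length at most $k$, including the empty walk.

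\begin{lemma}[Sums over walks]
\label{lem-walks}
In case {\rm (i)}, for every $z<1/\nu$ there is $\theta$ such that $R_\theta(k)\le Cz^{-k}$. In case {\rm (ii)}, with $\theta=\cout=1-\cin$, we have $R_\theta(k)\le C^{k+1}(\log n)^{\kappa k+C}$.
\end{lemma}

\begin{proof}
In case (i), choose $\theta$ with $\rho(M_{\theta,z})<1$. By (B), extending $M_{\theta,z}$ to all useful moves does not change its spectral radius. So the sum of $z^{\rm length}\prod_ib_\theta(\sigma_i)$ over all walks of useful moves is finite. As $z<1$, the claim follows.

In case (ii), there are at most $C^{k+1}$ choices for the first and last moves of all segments. Given these, the sum over one segment is at most a constant times an entry of $\sum_{i\le2C_1\log n}\hat A^i$. Here $\hat A$ is the matrix \eqref{blockmatrix}, divided by $1-\theta$ for an up block and by $\theta$ for a down block. If the block is not critical, then $\rho(\hat A)<1$ and the sum is bounded. If it is critical, then $\hat A$ is irreducible with $\rho(\hat A)=1$. Its powers are then bounded, and the sum is at most $C\log n$.

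Every critical segment, except possibly the first, begins with an entry. A walk decomposes into cycles and a path without repeated moves. So by \eqref{kappa} it has at most $\kappa k+C$ entries.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower} in cases {\rm (i)} and {\rm (ii)}]
Put $x=\log(1/z)$ in case (i) and $x=(\kappa+\vep)\log\log n$ in case (ii). Then $R_\theta(k)\le n^{o(1)}e^{xk}$.

Since $j_0/j_g\ge1/\log n$, \eqref{manystep} shows that the expected number of present records of length at most $k=O(\log n)$ is at most $n^{o(1)}e^{xk}$. The vertex $o_2$ is independent of the links and uniform among at least $cn$ vertices. So \whp\ no path from $o_1$ to $o_2$ of length at most $(1-\vep)x^{-1}\log n$ stays in the late copies.

Next, $n^\vep/j_g\le(n^\vep/j_g)^\theta$ for late $j_g$. By \eqref{exit} and \eqref{manystep}, the probability that the early part is within distance $k$ of $o_1$ is at most
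\[
n^{o(1)}e^{xk}n^{-(1-\vep)\theta}+o(1).
\]
So \whp\ this distance exceeds $(1-2\vep)\theta x^{-1}\log n$. By \eqref{reverse}, the same argument applies to the reversed model with $1-\theta$ in place of $\theta$. Hence \whp\ the distance from the early part to $o_2$ exceeds $(1-2\vep)(1-\theta)x^{-1}\log n$.

In all, \whp\ $\dist(o_1,o_2)\ge(1-2\vep)x^{-1}\log n$. Let $\vep\downarrow0$, and in case (i) let $z\uparrow1/\nu$.
\end{proof}

\subsection{The lower bound in case (iii)}

Here we consider records of length at most $r_n^++r_n^-$. They have $r=O(\log\log n)$ segments. Let $\chi_i$ be the value of $\chi$ on the $i$th segment. Let $u_i$ be the integer part of the age at its end, and $u_0$ that of the age of $j_0$. Put $W_0=(\log n)^\vep$ and
\[
W_i-W_{i-1}=
\begin{cases}
-(1-\chi_i)(u_i-u_{i-1})&\text{if segment $i$ is up},\\
\chi_i(u_{i-1}-u_i)&\text{if segment $i$ is down}.
\end{cases}
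\]
The \emph{itinerary} of a record lists the blocks of its segments and the numbers $u_i$. There are $\exp(O((\log\log n)^2))$ itineraries.

\begin{lemma}[Records with a given itinerary]
\label{lem-itin}
The expected number of present records with a given itinerary is at most $(C\log n)^re^{W_r-W_0}$.
\end{lemma}

\begin{proof}
It suffices to bound the sum of the products of link probabilities over segment $i$, for a given starting copy, by $C(\log n)e^{W_i-W_{i-1}}$. If $\chi_i>0$, use \eqref{manystep} with $\theta=1-\chi_i$ for an up segment and with $\theta=\chi_i$ for a down segment. As in Lemma \ref{lem-walks}, the right-hand sides add up to at most $C\log n$. The factor $(j_0/j_g)^\theta$ for this segment is within a constant factor of $e^{-(W_i-W_{i-1})}$.

If $\chi_i=0$, the segment is one move. The bound then holds because $q_\sigma(j,j')\le C/\max\{j,j'\}$, and at most $ne^{-u_i}$ copies have age at least $u_i$.
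\end{proof}

An up segment thus exchanges $W$ for age, and a down segment exchanges age for $W$. The next lemma bounds what such exchanges can achieve.

\begin{lemma}[Growth of the age]
\label{lem-exchange}
If a record has length at most $k$ and $W_i\ge0$ for all $i\le r$, then $u_r\le C(W_0+u_0)e^{\Lambda_+k}$.
\end{lemma}

\begin{proof}
Put $x_r=y_r=1$, and define backwards
\[
(x_{i-1},y_{i-1})=
\begin{cases}
\big(\max\{x_i,\,y_i/(1-\chi_i)\},\ y_i\big)&\text{if segment $i$ is up},\\
\big(x_i,\ \max\{y_i,\,\chi_ix_i\}\big)&\text{if segment $i$ is down}.
\end{cases}
\]
Write $h=|u_i-u_{i-1}|$. For an up segment, since $W_i\ge0$,
\[
x_iW_i+y_iu_i\le x_{i-1}W_i+x_{i-1}(1-\chi_i)h+y_{i-1}u_{i-1}=x_{i-1}W_{i-1}+y_{i-1}u_{i-1}.
\]
For a down segment, since $u_i\ge0$,
\[
x_iW_i+y_iu_i\le x_{i-1}W_{i-1}+y_{i-1}h+y_{i-1}u_i=x_{i-1}W_{i-1}+y_{i-1}u_{i-1}.
\]
Hence $u_r\le x_0W_0+y_0u_0$.

Each of $x_0$ and $y_0$ is a product over a subsequence of segments with alternating directions. An up segment contributes $1/(1-\chi_i)$ and a down segment contributes $\chi_i$. Segments outside $\cC$ have $\chi_i=0$ and contribute at most $1$. By (B), the segments in $\cC$ are consecutive. After dropping at most two further bounded factors, we are left with $\prod_{i\le q}\chi(\beta_i)/(1-\chi(\alpha_i))$, where $\alpha_1,\beta_1,\dots,\alpha_q,\beta_q\in\cC$ occur on the walk in this order. The denominator in \eqref{Lambda} for this sequence is at most $k+C$. So the product is at most $e^{\Lambda_+(k+C)}$.
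\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower} in case {\rm (iii)}]
By Lemma \ref{lem-itin}, the probability that some present record has $W_r<0$ is at most $\exp(O((\log\log n)^2)-(\log n)^\vep)=o(1)$. Put $k_\pm=\lfloor(1-3\vep)r_n^\pm\rfloor$ and $U=(\log n)^{1-\vep}$. Initial parts of present records are present records. So Lemma \ref{lem-exchange} shows that, \whp, every present record of length at most $k_+$ has all its ages below $U$.

By Lemma \ref{lem-itin} again, the expected number of present records of length at most $r_n^++r_n^-$ with all ages below $U$ is at most $\exp(O(U\log\log n))=n^{o(1)}$. Hence \whp\ none of them ends in the copy of $o_2$. By \eqref{exit}, \whp\ none of them is continued by a link to the early part.

Therefore, \whp, every self-avoiding path from $o_1$ to $o_2$ has ages below $U$ as long as it has travelled length at most $k_+$. By reversal, the same holds where the remaining length is at most $k_-$. A path of length at most $k_++k_-$ would thus give a present record that has all ages below $U$ and ends in the copy of $o_2$. We have just excluded this. As $\vep$ is arbitrary, the claim follows.
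\end{proof}

\section{Upper bounds on typical distances}
\label{sec-upper}

\begin{proposition}[Upper bound]
\label{prop-upper}
Suppose that $\nu>1$. For every $\vep>0$,
\[
\liminf_{n\to\infty}\prob\big(\dist(o_1,o_2)\le(1+\vep)(r_n^++r_n^-)\big)\ge\zeta_+\zeta_- .
\]
\end{proposition}

The proof has three steps. We first show that a surviving exploration contains many nodes with a prescribed move and age. We then multiply these nodes in stages, until there are about $\sqrt n\log n$ of them. Finally, one link joins the forward and the backward explorations.

\subsection{Steering the exploration}

For $\sigma\in\cC$, a \emph{$\sigma$-particle} is a node that carries $\sigma$. Its \emph{descendants} are the nodes below it whose line, starting with $\sigma$, carries a walk in $\cC$. The \emph{distance} to a descendant is the length of this walk. If $\sigma\to\sigma'$, the children with move $\sigma'$ of a $\sigma$-particle of age $u$ have, at age $v$, the intensity
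\begin{equation}
\label{intensity}
a(\sigma')e^{-(v-u)}\mathbf 1\{v>u\}\quad(\sigma'\text{ up}),\qquad
a(\sigma')\mathbf 1\{0<v<u\}\quad(\sigma'\text{ down}).
\end{equation}
In particular, at ages above $1/2$, a fixed walk can be followed with probability at least $c$ in such a way that its changes of age have absolute values adding up to at most $1/8$. We then say that it is followed \emph{in small steps}.

\begin{lemma}[Steering]
\label{lem-steer}
Let $\sigma,\sigma'\in\cC$, $u,u'\ge1$ and $K\ge1$. With probability at least $c_Ke^{-K(u'-u)_+}$, a $\sigma$-particle of age $u$ has $K$ descendants with move $\sigma'$ and age in $[u',u'+1]$, in a generation that depends only on $\sigma,\sigma'$, and with all ages on their lines at most $\max\{u,u'\}+1$.
\end{lemma}

\begin{proof}
Fix a walk from $\sigma$ to $\sigma'$ that makes both an up move and a down move after $\sigma$. Follow it in small steps, except for one move. If $u\le u'+1/2$, this is an up move into $[u'+5/8,u'+3/4]$. Otherwise it is a down move into $[u'+1/4,u'+3/8]$. This proves the case $K=1$. In general, ask for $K$ suitable children at the first down move, and continue from each of them.
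\end{proof}

\begin{lemma}[Survival gives many particles]
\label{lem-start}
Fix $\sigma_0\in\cC$ and $K\ge1$. Almost surely, if a particle has infinitely many descendants, then some generation of them contains $K$ $\sigma_0$-particles with ages in $[1,2]$. If $\T_+$ is infinite, then it contains a particle with infinitely many descendants.
\end{lemma}

\begin{proof}
The tree is locally finite, so every infinite subtree contains an infinite line. A useful move outside $\cC$ occurs at most once on a walk. This proves the last claim.

The nodes reached from a given node by down moves alone are dominated by a Yule process run for a finite time, so there are finitely many. Thus an infinite line has infinitely many up moves. Hence infinitely many generations contain a descendant whose move has a transition to an up move of $\cC$. Such a descendant has a child in $\cC$ of age at least $1$ with probability at least $c$. By Lemma \ref{lem-steer}, the conditional probability of the required event, given the generations so far, is therefore infinitely often at least a fixed positive constant. L\'evy's zero--one law gives the first claim.
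\end{proof}

If $\chi(\sigma)>0$, an \emph{excursion} is a line from a $\sigma$-particle to a later $\sigma$-particle that uses only transitions of length zero.

\begin{lemma}[Excursions]
\label{lem-exc}
Let $\sigma\in\cC$ and $\chi=\chi(\sigma)>0$. For $x\ge1$, the excursions with at most $Cx$ moves that change the age by the amount $x$ have intensity at least $ce^{-(1-\chi)x}$ if $\sigma$ is up. If $\sigma$ is down and the initial age exceeds $x$, they have intensity at least $ce^{\chi x}$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix \eqref{blockmatrix}. By \eqref{intensity}, excursions of $i$ moves have intensity $A^i(\sigma,\sigma)x^{i-1}/(i-1)!$, multiplied by $e^{-x}$ if $\sigma$ is up. Without that factor, the sum over $i\ge1$ is $(Ae^{xA})(\sigma,\sigma)$. This is at least $2ce^{\chi x}$ for $x\ge1$, by the Perron--Frobenius theorem. For large $C$, the terms with $i>Cx$ add up to at most $c$.
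\end{proof}

\subsection{Multiplying particles in stages}

A \emph{stage} from $(\sigma,u)$ to $(\sigma',u')$ consists of a length $L$, a depth $g\ge1$, an interval $J\supseteq[u,u+1]$ and a number $\mu>0$, with the following property. Every $\sigma$-particle with age in $[u,u+1]$ has on average at least $\mu$ descendants that
\begin{itemize}
\item carry $\sigma'$ and have age in $[u',u'+1]$,
\item lie in generations $1,\dots,g$ and at distance at most $L$, and
\item have all ages on their line in $J$.
\end{itemize}
The number of children with age in $J$ of any node is dominated by a constant plus a Poisson variable of mean $C|J|$. Let $Z$ count a particle together with its descendants in the first $g$ generations whose lines stay in $J$. By Minkowski's inequality, there is $C_0\ge1$ such that
\[
\expec[Z^2]\le Q:=\big(C_0(1+|J|)\big)^{2g}.
\]
We call $\gamma=\mu/(6g)$ the \emph{gain} of the stage and $B=2gQ/\mu$ its \emph{cost}. We use the same terms for the exploration of the graph, with labels as ages. A particle at distance $L$ from another is then joined to it, head to head, by a path of length at most $L$ in the site graph.

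\begin{lemma}[Performing a stage]
\label{lem-stage}
Consider a stage with $J\subseteq[0,\eta\log n]$ and $B\le n^\eta$. Suppose that we have $N$ fresh $\sigma$-particles with ages in $[u,u+1]$, and that $NB(\log n)^2$ more copies can be discovered without exceeding a total of $n^{2/3}$. Then, for large $n$, by discovering at most that many copies we find at least $\gamma N$ fresh $\sigma'$-particles with ages in $[u',u'+1]$ within distance $L$, except with conditional probability at most $\exp(-N/(12B^2))$. The same holds in $\T$, without the restrictions that involve $n$.
\end{lemma}

\begin{proof}
Treat the $N$ particles in turn. For each, choose a generation $i\le g$, depending on its age, in which the mean number of the required descendants is at least $\mu/g$. Explore the descendants whose lines stay in $J$ up to generation $i$, without expanding that generation. Give up as soon as more than $B$ such nodes have been seen. Otherwise keep the required descendants in generation $i$, which are fresh. Let $Y\le B$ be the number kept.

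In $\T$ we have $\expec[Y]\ge\mu/g-\expec[Z^2]/B\ge\mu/(2g)$. At most $B$ expansions are made. So, by Lemma \ref{lem-couple}, the conditional mean of $Y$ in the graph is at least $\mu/(2g)-B^2n^{-4\eta}$. This is at least $\mu/(3g)$, since $\mu/g\ge2/B$ and $B\le n^\eta$. By the Chernoff bound for adapted variables in $[0,B]$, the total is below $N\mu/(6g)$ with probability at most
\[
\exp\big(-N\mu/(24gB)\big)\le\exp\big(-N/(12B^2)\big).\qedhere
\]
\end{proof}

We now construct stages for the three regimes. Fix $\sigma_0\in\cC$.

\begin{lemma}[A stage of bounded cost]
\label{lem-log}
Let $\nu\in(1,\infty]$ and $1/\nu<z<1$. There is a stage from $(\sigma_0,1)$ to itself, not depending on $n$, with length $L\ge1$ and gain at least $2z^{-L}$.
\end{lemma}

\begin{proof}
The class $\cC$ contains a closed walk with moves in both directions, and this walk has positive length. So $\rho(M_{\theta,z})$ is strictly increasing in $z$, and it tends to infinity as $\theta\to0$ or $\theta\to1$. Let $\theta$ be a minimizer and let $\lambda$ be the minimum. Comparing with some $z'\in(1/\nu,z)$ shows that $\lambda>1$. Let $f$ be a positive right eigenvector of $M_{\theta,z}$.

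Let $(X_i)$ be the Markov chain on $\cC$ with $X_0=\sigma_0$ and transition probabilities
\[
\frac{M_{\theta,z}(\sigma,\sigma')f(\sigma')}{\lambda f(\sigma)} .
\]
Given this chain, let $(U_i)$ start at $0$ and have independent increments. The increment $U_i-U_{i-1}$ is exponential of rate $1-\theta$ if $X_i$ is up, and minus an exponential of rate $\theta$ if $X_i$ is down. Let $L_g$ be the length of the walk $X_0,\dots,X_g$. By \eqref{intensity}, as long as ages stay positive, the intensity of lines of $g$ generations has the density
\begin{equation}
\label{manytoone}
\lambda^gz^{-L_g}e^{-\theta U_g}f(X_0)/f(X_g)
\end{equation}
with respect to the law of $(X_i,U_i)_{i\le g}$, where $U_i$ stands for the change of age.

Let $\pi$ be the stationary law of the chain. By the formula for the derivative of a simple eigenvalue, the mean increment of $U$ in equilibrium is
\[
\sum_\sigma\pi(\sigma)\,\partial_\theta\log b_\theta(\sigma)=\partial_\theta\log\rho(M_{\theta,z})=0 .
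\]
Fix $0<\vep<\frac13\log\lambda$. By the ergodic theorem, $\max_{i\le g}|U_i|\le\vep g$ with probability at least $1/2$ for large $g$. Since $L_g\le Cg$, there is $L'$ such that this event occurs together with $L_g=L'$ with probability at least $c/g$. By \eqref{manytoone}, a $\sigma_0$-particle with age in $[2\vep g,2\vep g+1]$ has on average at least $cg^{-1}\lambda^gz^{-L'}e^{-\vep g}$ descendants in generation $g$ at distance $L'$ whose lines stay in $[\vep g,3\vep g+1]$.

By Lemma \ref{lem-steer}, reaching such a particle from age in $[1,2]$ costs a factor $ce^{-2\vep g}$. Returning to $\sigma_0$ and to $[1,2]$ at the end costs a constant factor. We obtain a stage with length $L=L'+C$, depth $g+C$ and
\[
\mu=cg^{-1}(\lambda e^{-3\vep})^gz^{-L'}.
\]
Its gain is at least $2z^{-L}$ when $g$ is large.
\end{proof}

\begin{lemma}[A critical stage]
\label{lem-crit}
Let $\cin+\cout=1$ and $\vep>0$. There are $L$ and $C$ such that, for all large $h$, there is a stage from $(\sigma_0,1)$ to itself with length $L$, interval $J=[0,Ch]$, gain at least $h^{(\kappa-\vep)L}$ and cost at most $e^{Ch\log h}$.
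\end{lemma}

\begin{proof}
Repeat a cycle that is optimal in \eqref{kappa} many times, and add a bounded detour at each end. This gives a closed walk from $\sigma_0$, of some length $L$, on which we can mark in order an entry to an up block, $k\ge(\kappa-\vep/2)L$ further entries, and an entry to a down block.

Follow this walk in small steps, and insert an excursion after each marked entry. The first excursion raises the age by an amount in $[(k+1)h,(k+2)h]$. Each of the next $k$ changes it by an amount in $[1,h]$, in the direction of its block. The last one brings it into $[5/4,7/4]$. Between the first and last excursions the age stays above $h$, and the final age lies in $[1,2]$. The insertions add no length. The moves of a line determine where its excursions end, because each marked segment consists of an excursion and a fixed remainder. So no line is counted twice.

Put $\theta=\cout=1-\cin$. By Lemma \ref{lem-exc}, an excursion with signed change of age $x$ has intensity at least $ce^{-\theta x}$, in both directions. The signed changes add up to $O(1)$, so the product of the intensities is at least a positive constant. Integrating over the changes gives $\mu=ch^{k+1}$, with depth at most $Ch$. The bounds on the gain and the cost follow.
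\end{proof}

\begin{lemma}[Ascents and descents]
\label{lem-updown}
For every $\vep>0$ there are $h$ and $B_0$ with the following property. Let $u\ge1$ and $\sigma,\alpha,\beta\in\cC$, where $\alpha$ is up, $\beta$ is down and $\chi(\alpha),\chi(\beta)>0$. Then there are stages of cost at most $B_0$, with $J=[u-1,u+h+2]$, of two kinds:
\begin{itemize}
\item an \emph{ascent} from $(\sigma,u)$ to $(\alpha,u+h)$, of length $D(\sigma,\alpha)$ and gain at least $e^{-(1+\vep)(1-\chi(\alpha))h}$;
\item a \emph{descent} from $(\sigma,u+h)$ to $(\beta,u)$, of length $D(\sigma,\beta)$ and gain at least $e^{(1-\vep)\chi(\beta)h}$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow a shortest walk from $\sigma$ to $\alpha$ or $\beta$ in small steps, and then make one excursion into the target interval. By Lemma \ref{lem-exc}, this gives $\mu=ce^{-(1-\chi(\alpha))h}$ or $\mu=ce^{\chi(\beta)h}$, with depth at most $Ch$, uniformly in $u$. Take $h$ large.
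\end{proof}

\subsection{Connecting the two explorations}

Put $N^*=\lceil\sqrt n\log n\rceil$.

\begin{proposition}[Reaching many particles]
\label{prop-grow}
Suppose that $\nu>1$, and fix $\vep'>0$, $\sigma_1\in\cC$ and $u_1\ge1$. Suppose that at most $n^{3/5}$ copies have been discovered, among them $K$ fresh $\sigma_0$-particles with ages in $[1,2]$. By discovering at most $n^{0.55}$ further copies, we can find $cN^*$ fresh $\sigma_1$-particles with ages in $[u_1,u_1+1]$ within distance $(1+\vep')r_n^+$. The conditional probability of failure tends to zero as first $n\to\infty$ and then $K\to\infty$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-stage} repeatedly, and keep at most $N^*$ particles after each stage. We shall use $O(\log n)$ stages, each of cost at most $n^\eta$. So at most $n^{0.55}$ copies are discovered. It suffices to reach $N^*$ particles with a common move and ages in $[1,2]$. Indeed, Lemma \ref{lem-steer} then provides a last stage to $(\sigma_1,u_1)$ whose length, gain and cost do not depend on $n$. Below, $\vep>0$ is small in terms of $\vep'$.

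\smallskip
\emph{Case {\rm (i)}.} Repeat the stage of Lemma \ref{lem-log}. The number of particles at least doubles each time, so the probability of a failure is at most $\sum_{i\ge0}\exp(-c2^iK)$. We reach $N^*$ particles within distance $\log N^*/\log(1/z)+L$. Take $z$ close to $1/\nu$.

\smallskip
\emph{Case {\rm (ii)}.} Let $h=(\log n)^{1-\vep}$, and let $B=n^{o(1)}$ be the cost of the stage of Lemma \ref{lem-crit}. First repeat the stage of Lemma \ref{lem-log} until there are $B^2\log n$ particles. This takes distance $O(h\log h)=o(r_n^+)$, and its failure probability is bounded as in case (i). Then repeat the critical stage. This fails with probability $o(1)$, and reaches $N^*$ particles within a further distance
\[
\frac{\log N^*}{(\kappa-\vep)\log h}+L=(1+O(\vep))\,r_n^+ .
\]

\smallskip
\emph{Case {\rm (iii)}.} Take an optimal sequence $(\alpha_i,\beta_i)_{i\le q}$ in \eqref{Lambda}, and let $L$ be its denominator. Put $\lambda_i=\chi(\beta_i)/(1-\chi(\alpha_i))$, so that $\prod_i\lambda_i=e^{\Lambda_+L}>1$. Every $\lambda_i$ is at least $1$, since deleting a pair with $\lambda_i<1$ would increase the ratio in \eqref{Lambda}. In particular, $\chi(\alpha_i)$ and $\chi(\beta_i)$ are positive.

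Suppose that we have at least $e^W$ particles with a common move $\sigma$ and ages in $[1,2]$, where $W$ is large. A \emph{round} with the pair $(\alpha_i,\beta_i)$ consists of
\[
k=\Big\lfloor\frac{(1-2\vep)W}{(1-\chi(\alpha_i))h}\Big\rfloor
\]
ascents to $\alpha_i$, followed by $k$ descents to $\beta_i$, with $h$ from Lemma \ref{lem-updown}. Only the first ascent and the first descent can have positive length. So the round has length $D(\sigma,\alpha_i)+D(\alpha_i,\beta_i)$. If no stage fails, there are at least $e^{\vep W}$ particles throughout. At the end there are at least
\[
\exp\big((1-\vep)\chi(\beta_i)hk\big)\ge\exp\big((1-4\vep)\lambda_iW\big)
\]
particles with move $\beta_i$ and ages in $[1,2]$, or else there are $N^*$ of them. The round fails with probability at most $CW\exp(-ce^{\vep W})$.

Start with $W=\log K$, use the pairs cyclically, and replace $W$ by $(1-4\vep)\lambda_iW$ after each round. Stop when $W\ge\eta'\log n$, where $\eta'=\eta(1-\cin)/2$. Until then all ages are below $\eta\log n$. Each full cycle after the first has length $L$, and each multiplies $W$ by $(1-4\vep)^qe^{\Lambda_+L}>1$. So the distance used is $(1+O(\vep))r_n^+$. Since $W$ grows geometrically, the sum of the failure probabilities tends to zero as $K\to\infty$.

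We now have at least $n^{\eta'}$ particles. Take a pair with $\chi(\alpha)=\cin$ and $\chi(\beta)=\cout$, and perform rounds with the value of $k$ that belongs to $W=\eta'\log n$. Each of them fails with probability $o(1)$. Until $N^*$ is reached, each multiplies the number of particles by at least
\[
\exp\big(hk\,[(1-\vep)\cout-(1+\vep)(1-\cin)]\big)\ge n^c .
\]
So a bounded number of rounds suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-upper}]
Fix an up move $\alpha\in\cC$, from a port $s$ to a site $t$, and transitions $\sigma_1\to\alpha\to\sigma_2$ in $\cC$. Fix $K$. Expand generation by generation from $o_1$, until a generation of the forward tree contains $K$ $\sigma_0$-particles with ages in $[1,2]$. Do the same from $o_2$ in the reversed model, with $\bar\sigma_0$. By Lemmas \ref{lem-start} and \ref{lem-local}, there is $R=R(K)$ such that both searches succeed within $R$ generations with probability at least $\zeta_+\zeta_--1/K-o(1)$. The particles found are fresh, and they are at bounded distance from $o_1$ or to $o_2$.

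Apply Proposition \ref{prop-grow} first to the model and then to the reversed model. We get $cN^*$ fresh $\sigma_1$-particles with ages in $[1,2]$, and $cN^*$ fresh $\bar\sigma_2$-particles with ages in $[3,4]$. Each copy of the first kind has an unrevealed port of type $s$, within distance $(1+\vep')r_n^++O(1)$ from $o_1$. Each copy of the second kind has a site of type $t$, from which $o_2$ is within distance $(1+\vep')r_n^-+O(1)$.

The copies of the second kind are older than those of the first, and have not been expanded. So, given the history, each of these ports is independently linked to one of these sites with probability at least $cN^*/n$. The probability that there is no such link is at most $\exp(-c(N^*)^2/n)=o(1)$. Take $\vep'<\vep$ and let $K\to\infty$.
\end{proof}

\section{The giant component and the examples: Proofs of the main results}
\label{sec-final}

\subsection{Proof of Theorems \ref{thm-giant} and \ref{thm-dist}}

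\begin{lemma}[Survival]
\label{lem-survival}
If $\nu\le1$, then $\zeta_+=\zeta_-=0$. If $\nu>1$, then $\zeta>0$.
\end{lemma}

\begin{proof}
Let $\nu\le1$. For each $z<1$ there is $\theta$ with $\rho(M_{\theta,z})<1$, and these $\theta$ stay away from $0$ and $1$ as $z\uparrow1$. So $\rho(M_{\theta,1})\le1$ for some $\theta$. Let $f$ be a positive right eigenvector of this matrix. By \eqref{intensity}, the sum of $f(\text{move})e^{\theta\cdot\text{age}}$ over the descendants of a particle in generation $i$ is a nonnegative supermartingale in $i$. Hence the generation sizes are almost surely bounded. Lemma \ref{lem-start}, applied for all $K$, gives $\zeta_+=0$. By reversal, $\zeta_-=0$.

Let $\nu>1$. Every particle has, with positive probability, a descendant of age at least $1$. By Lemmas \ref{lem-steer}, \ref{lem-stage} and \ref{lem-log}, it therefore has infinitely many descendants with positive probability. The same holds in the reversed model.

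Choose a transition $\alpha\to\beta$ in $\cC$ from an up move to a down move, and let $t=\head\alpha$. By (A), with positive probability the root site is joined to a site of type $t$ by a possibly empty line of down moves of length zero. With positive probability, the node containing that site has two distinct children that carry the down moves $\beta$ and $\bar\alpha$. Their subtrees are conditionally independent. With positive probability the first makes $\T_+$ infinite and the second makes $\T_-$ infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-giant}]
Let $E_R^\pm(o)$ be the event that the copies within $R$ links of $o$ form a tree, in which the subtree defined like $\T_\pm$ reaches generation $R$. By Lemma \ref{lem-local}, \whp\ the first $R$ links of any self-avoiding path from $o_1$ to $o_2$ follow a line of such a tree. Their moves are useful, as in Section \ref{sec-lower}. The same holds at the other end. So, outside an event of probability $o(1)$,
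\[
\{\dist(o_1,o_2)<\infty\}\subseteq E_R^+(o_1)\cap E_R^-(o_2).
\]
The probability of the right-hand side tends to $\zeta_+\zeta_-$ as first $n\to\infty$ and then $R\to\infty$. With Proposition \ref{prop-upper} and Lemma \ref{lem-survival}, this gives $\prob(\dist(o_1,o_2)<\infty)\to\zeta_+\zeta_-$. It also shows that the symmetric difference of the two events has vanishing probability in the same double limit.

Let $x_1\ge x_2\ge\cdots$ be the proportions of vertices in the strongly connected components. Apply the last statement to all ordered pairs among four independent uniform vertices, and use Lemma \ref{lem-local}. We obtain
\[
\expec\sum_ix_i^2\to\zeta^2,\qquad \expec\Big(\sum_ix_i^2\Big)^2\to\zeta^4,\qquad \expec\sum_ix_i^3\to\zeta^3 .
\]
So $\sum_ix_i^2\to\zeta^2$ in probability. Since $x_1^2\le\sum_ix_i^2$ and $\sum_ix_i^3\le x_1\sum_ix_i^2$, it follows that $x_1\to\zeta$ in probability, and then that $x_2\to0$. The last claim is Lemma \ref{lem-survival}, as $\zeta\le\zeta_\pm$.
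\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dist}]
By Theorem \ref{thm-giant}, $\prob(\dist(o_1,o_2)<\infty)\to\zeta_+\zeta_->0$. Now combine Propositions \ref{prop-lower} and \ref{prop-upper}.
\end{proof}

\subsection{Proof of Corollaries \ref{cor-undirected} and \ref{cor-directed}}
\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor-undirected}]
Condition (A) is clear. Let $s_1,s_2$ be distinct ports of one motif, and let $\alpha_0$ be the up move from $s_2$ to a new site $t_0$. After any move we can reach a new site: either the current motif contains one, or we go to another of its ports and move up. From there we move down to $s_1$ and then make the move $\alpha_0$. So every move leads to $\alpha_0$. The model is its own reversal, so $\bar\alpha_0$ leads to every move. As $\alpha_0\to\bar\alpha_0$ is a transition, all moves form one class. They are all useful, since $\bar\alpha_0$ starts and $\alpha_0$ ends at $t_0$. Thus (B) holds and $\cin=\cout=\rho(P)$. The graph $G(n)$ has no more components than $G(0)$, so Theorem \ref{thm-giant} forces $\nu>1$.

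Now let every port be preferential or uniform, and let $\chi=\rho(P)\ge1/2$. The preferential ports form the only component of $P$ with a cycle. So there is one up block and one down block on which $\chi(\cdot)$ is positive. For $\alpha$ in the first and $\beta$ in the second, $D(\alpha,\beta)=0$, and $\ell:=D(\beta,\alpha)\ge1$ does not depend on the choice. For $\tau<3$ this gives
\[
\Lambda_\pm=\frac1\ell\log\frac\chi{1-\chi}=\frac{|\log(\tau-2)|}\ell .
\]

Let $\tau=3$. On a closed walk, the length from one entry to the next is at least $1$ if both enter the same block. It is at least $\ell$ from the down block to the up block, and these changes are as numerous as those from the up block to the down block. Hence $\kappa\le\max\{2/\ell,1\}$. Alternating between the blocks attains $2/\ell$. To attain $1$, move up from a preferential port to a neighbour of a preferential port, cross the edge between them, and enter the up block again. So $1/\kappa=\min\{\ell,2\}/2$.

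A walk from $\beta$ to $\alpha$ contains a transition from a down move to an up move, which joins two distinct ports of a motif. If this is its only transition of positive length, both ports are preferential. Conversely, any two distinct preferential ports of a motif can be used in this way. This gives both descriptions of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-directed}]
Call a port an in-port if it is the head of its edge, and an out-port otherwise. Let $t_A$ and $t_C$ be the new sites of the first and third motifs. An in-port gives the weights $1,0,\din,1+\din$ to in-ports, out-ports, $t_A$ and $t_C$. An out-port gives them the weights $0,1,1+\dout,\dout$. The normalizing constants are $w_{\rm in}$ and $w_{\rm out}$. Every port can be linked to $t_A$, so (A) holds.

The useful moves are the up moves from in-ports and the down moves to out-ports. From an in-port we can move up to $t_A$, down to the out-port of the second motif, and across its edge to an in-port. It follows that the useful moves form one class. The only exception is that, when $\dout=0$, the moves up to $t_C$ lie on no closed walk. So (B) holds.

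The in-ports give one up block and the out-ports one down block, with the stated values of $\cin$ and $\cout$. The value of $D$ is $0$ from the first block to the second, and $1$ from the second to the first. This gives $\Lambda_\pm$. It also gives $\kappa=2$, because each block is entered at most once per edge crossed.

In case (i), $\rho(M_{\theta,z})<1$ requires $\cout<\theta<1-\cin$. Cut a walk at its transitions of length one. Each piece then starts at an in-port (kind 1) or at $t_C$ (kind 2). We sum $\prod b_\theta$ over the pieces by geometric series. The walks up from an in-port to $t_A$ and to $t_C$ have total weights $p_A\din/x$ and $p_C(1+\din)/x$. The walks down from a new site of out-weight $\omega$ to the out-port $s$ have total weight $\omega p(s)/y$. A piece is followed by one of kind 1 if it ends at $t_A$ or at the out-port of the second motif. It is followed by one of kind 2 if it ends at the out-port of the third motif. So $N_\theta(i,j)$ is the total weight of the pieces of kind $i$ that lead to kind $j$. Thus $\rho(M_{\theta,z})<1$ exactly when $z\rho(N_\theta)<1$, which proves \eqref{Nmatrix}.

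It remains to show that $\nu>1$. Put $\theta_0=(p_B+p_C+p_C\dout)/w_{\rm out}$. If $\theta<\theta_0$, then $N_\theta(2,2)>1$. Otherwise, since $(p_A+p_C)(p_B+p_C)=p_C+p_Ap_B$,
\[
\theta\ge\theta_0>\frac{p_C}{p_A+p_C}\ge\frac{p_C(1+\din)}{w_{\rm in}} .
\]
This gives $x<p_A\din$, and so $N_\theta(1,1)>1$. In both cases $\rho(N_\theta)>1$. The minimum is attained, because $N_\theta(1,1)$ tends to infinity at both ends of the interval.
\end{proof}

\begin{rem}
\label{rem-check}
In undirected models, $\rho(M_{\theta,z})$ is log-convex in $\theta$ and, by \eqref{reverse}, symmetric about $1/2$. So we may take $\theta=1/2$. In example (a) with $\delta>0$, classify visits to a vertex by whether they start at a port or at a centre. Summing geometric series as above gives the matrix
\[
\begin{pmatrix}
2m(m+\delta)/\delta&4m(m+\delta)(m+\delta+1)/\delta^2\\
m-1&2m(m+\delta)/\delta
\end{pmatrix}.
\]
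Its spectral radius is $\nu=\frac2\delta\big[m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\big]$, the value in \cite{HZ}.
\end{rem}

\appendix

\section{Appendix}

\subsection{Proof of Lemmas \ref{lem-couple} and \ref{lem-local}}
\label{app-couple}

\begin{proof}[Proof of Lemma \ref{lem-couple}]
Consider a cell $[v,v+\Delta)$ with $v\le\eta\log n$. By \eqref{regular}, the number of undiscovered copies of $H$ with age in this cell is
\[
p_Hne^{-v}\Delta(1+O(\Delta))+O(n^{2/3})=p_Hne^{-v}\Delta(1+O(\Delta)),
\]
since $ne^{-v}\Delta\ge n^{0.89}$. For an unrevealed port in such a cell, the event excluded by the history has probability $O(n^{2/3}/n^{1-\eta})=O(\Delta)$. So, if the port has type $s$, it is linked to a given site of type $t$ in an older copy not yet expanded with conditional probability
\[
\frac{w(s,t)e^v}{\bar w(s)n}\,(1+O(\Delta)).
\]

Take an unrevealed port $s$ of the copy being expanded. By the two displays, it gives a child with head $t$ and label $v>u$ with density $P(s,t)e^{-(v-u)}(1+O(\Delta))$, outside the cell of $u$. A child in the cell of $u$ has probability $O(\Delta)$, both here and in $\T$. The ports are independent, and two of them meet the same copy with probability $O(n^{\eta-1})$. So the children with up moves contribute $O(\Delta)$ to the total variation distance.

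The ports of younger undiscovered copies are linked to the expanded copy independently, each with probability $O(n^{\eta-1})$. In a cell below that of $u$, the mean number of links from ports of type $s$ to the site $t$ is
\[
\frac{p(s)w(s,t)}{\bar w(s)}\,\Delta(1+O(\Delta))=a(\sigma')\Delta(1+O(\Delta)),
\]
where $\sigma'$ is the down move from $t$ to $s$. In the cell of $u$ the mean is $O(\Delta)$, and the total mean is $O(\log n)$. Replacing the independent indicators by Poisson variables costs $O(n^{\eta-1}\log n)$ in total variation. The same bound holds for the probability that two ports of one copy respond, and for the probability of $(\log n)^2$ children. Labels are uniform in their cells, so the resulting Poisson intensity is within $O(\Delta\log n)$ in $L^1$ of the intensity in $\T$. The total error is $O(\Delta\log n)\le n^{-4\eta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-local}]
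By the count of copies per cell above, the types and labels of $o_1,\dots,o_r$ are within total variation distance $o(1)$ of those of independent roots, and \whp\ their copies are distinct. The first $R$ generations of $\T$ are almost surely finite. So, up to an arbitrarily small probability, boundedly many expansions are needed, and all ages involved are bounded.

We apply Lemma \ref{lem-couple} to each expansion in turn. It remains to rule out the links that this lemma ignores. A port of bounded age is linked to $G(0)$, or to a copy of age above $\eta\log n-1$, with probability $O(n^{-\eta})$. An unrevealed port of bounded age is linked to one of boundedly many discovered copies with conditional probability $O(1/n)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-links}}
\label{app-links}

By \eqref{regular}, there is $k_0$ such that a link from a copy $k\ge k_0$ ends in $G(0)$ or in a copy $j\le k/2$ with probability at least $1/3$. Each link of a chain is a new independent choice. After $\log_2n$ such halvings the chain is below $k_0$, and it then has at most $k_0$ further links. By the Chernoff bound, for large $C_1$, the chain from a given port has more than $C_1\log n$ links with probability at most $n^{-2}$. There are $O(n)$ ports, so the first claim follows.

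By \eqref{regular} and partial summation, there is $c=c(\theta)>0$ such that
\[
\sum_{j'<j:\,H_{j'}=H}\frac1j\Big(\frac j{j'}\Big)^\theta=\frac{p_H}{1-\theta}+O(j^{-c}),
\qquad
\sum_{j'>j:\,H_{j'}=H}\frac1{j'}\Big(\frac j{j'}\Big)^\theta=\frac{p_H}{\theta}+O(j^{-c}).
\]
The link from the port $s$ of copy $k$ to a given earlier site of type $t$ has probability $w(s,t)(\bar w(s)k)^{-1}(1+O(k^{-2/5}))$. For the up move from $s$ to $t$, use the first sum with $t\in H$. For the down move from $t$ to $s$, use the second sum with $s\in H$. Since $j\ge n^\vep$, this gives \eqref{onestep}. \qed

\begin{thebibliography}{99}

\bibitem{ARS} C.~Alves, R.~Ribeiro and R.~Sanchis. Diameter of P.A.\ random graphs with edge-step functions. \emph{Random Structures Algorithms} {\bf 57} (2020).

\bibitem{BA} A.-L.~Barab\'asi and R.~Albert. Emergence of scaling in random networks. \emph{Science} {\bf 286} (1999).

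\bibitem{BB} V.~Batagelj and U.~Brandes. Efficient generation of large random networks. \emph{Phys.\ Rev.\ E} {\bf 71} (2005).

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann.\ Probab.} {\bf 42} (2014).

\bibitem{BLSW} J.~Biggins, B.~Lubachevsky, A.~Shwartz and A.~Weiss. A branching random walk with a barrier. \emph{Ann.\ Appl.\ Probab.} {\bf 1} (1991).

\bibitem{BBCR} B.~Bollob\'as, C.~Borgs, J.~Chayes and O.~Riordan. Directed scale-free graphs. In \emph{Proc.\ 14th ACM--SIAM Symposium on Discrete Algorithms} (2003).

\bibitem{BR} B.~Bollob\'as and O.~Riordan. The diameter of a scale-free random graph. \emph{Combinatorica} {\bf 24} (2004).

\bibitem{CGH} F.~Caravenna, A.~Garavaglia and R.~van der Hofstad. Diameter in ultra-small scale-free random graphs. \emph{Random Structures Algorithms} {\bf 54} (2019).

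\bibitem{CL} F.~Chung and L.~Lu. Coupling online and offline analyses for random power law graphs. \emph{Internet Math.} {\bf 1} (2004).

\bibitem{CH} R.~Cohen and S.~Havlin. Scale-free networks are ultrasmall. \emph{Phys.\ Rev.\ Lett.} {\bf 90} (2003).

\bibitem{CF} C.~Cooper and A.~Frieze. A general model of web graphs. \emph{Random Structures Algorithms} {\bf 22} (2003).

\bibitem{DMM12} S.~Dereich, C.~M\"onch and P.~M\"orters. Typical distances in ultrasmall random networks. \emph{Adv.\ in Appl.\ Probab.} {\bf 44} (2012).

\bibitem{DMM17} S.~Dereich, C.~M\"onch and P.~M\"orters. Distances in scale free networks at criticality. \emph{Electron.\ J.\ Probab.} {\bf 22} (2017).

\bibitem{DM} S.~Dereich and P.~M\"orters. Random networks with sublinear preferential attachment: the giant component. \emph{Ann.\ Probab.} {\bf 41} (2013).

\bibitem{DHH} S.~Dommers, R.~van der Hofstad and G.~Hooghiemstra. Diameters in preferential attachment models. \emph{J.\ Stat.\ Phys.} {\bf 139} (2010).

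\bibitem{DGLZ} H.~Du, S.~Gong, Z.~Li and H.~Zhu. Asymptotic diameter of preferential attachment model. arXiv:2504.21741.

\bibitem{HHZ} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron.\ J.\ Probab.} {\bf 12} (2007).

\bibitem{HP} R.~van der Hofstad and M.~Pandey. Are giants in random digraphs `almost' local? Preprint (2024).

\bibitem{HZ} R.~van der Hofstad and H.~Zhu. Logarithmic typical distances in preferential attachment models. arXiv:2502.07961.

\bibitem{KR} P.~Krapivsky and S.~Redner. Organization of growing random networks. \emph{Phys.\ Rev.\ E} {\bf 63} (2001).

\end{thebibliography}

\end{document}
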